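\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\MSb}{$\overline{\mbox{MS}}$}
\newcommand{\DISg}{$\mbox{DIS}_{\gamma}$}
\newcommand{\ep}{\varepsilon}
\newcommand{\aem}{a_{\rm em}}
\newcommand{\head}[1]{\bigskip\noindent{\em #1}:\par\smallskip}

\begin{document}

\title{PHOTON STRUCTURE AT SMALL $x$: ALL-ORDER SPLITTING FUNCTIONS
AND FACTORIZATION SCHEMES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading small-$x$ logarithms of the photon-gluon and photon-quark
splitting functions, and of the direct contributions to $F_2^\gamma$ and
$F_L^\gamma$, are derived to all orders in $\alpha_S$. They are given in
closed form in terms of their hadronic counterparts. The results reproduce the
known two- and three-loop terms of the splitting functions and predict those
at four loops and beyond. The small-$x$ cancellations of the \DISg\ scheme are
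shown to fail beyond the next-to-leading order. An extension of this scheme is
constructed which removes the leading poles of the photon-gluon kernel at
every order.
\end{abstract}

\section{Introduction}

A real photon probed in deep-inelastic scattering can turn into a quark pair
at short distances. Its parton densities therefore evolve with inhomogeneous
kernels $k_q$ and $k_G$, and its structure functions contain direct
coefficient functions $C_{i,\gamma}$ \cite{Wit}. Let $\aem=\alpha/4\pi$,
$a_s=\alpha_S/4\pi$ and $\delta_s=3\sum_q e_q^2$, and expand
$k_i=\aem\sum_n a_s^n k_i^{(n)}$, and likewise $C_{i,\gamma}$. The
flavour-singlet Born terms in the \MSb\ scheme are
\begin{equation}
 k_q^{(0)}=4\delta_s\,[x^2+(1-x)^2]\,,\qquad
 C_{2,\gamma}^{(0)}=k_q^{(0)}\ln\frac{1-x}{x}+4\delta_s\,[8x(1-x)-1]\,.
 \label{born}
\end{equation}

The \DISg\ scheme \cite{GRV,Vogt} absorbs $C_{2,\gamma}$ into the quark
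densities. At next-to-leading order (NLO) this has two benefits. It removes
the large-$x$ instability caused by the logarithm in (\ref{born}), and it
cancels the most singular small-$x$ terms of both kernels, namely $1/x$ in
$k_G^{(1)}$ and $\ln^2x$ in $k_q^{(1)}$, see eq.~(10) of \cite{Vogt}. The
second benefit is the starting point of the present paper.

The photonic kernels have since been calculated to three loops (NNLO)
\cite{MVV,VMV}, while current fits of the photon's parton densities use NLO
evolution \cite{fits}. More is known in the hadronic case. The singlet
splitting functions are complete at four loops \cite{four}. Their leading
small-$x$ terms follow to all orders from the BFKL equation \cite{BFKL} and
from the work of Catani and Hautmann \cite{CH}, see also \cite{CC}, and an
analytic all-order expression for $P_{qG}$ was obtained recently \cite{BFS}.
Bl\"umlein and Vogt \cite{BV} applied the hadronic resummation to
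$F_2^\gamma$, but with no resummed contribution to $k_q$ and $k_G$. To my
knowledge the small-$x$ terms of these kernels have not been determined beyond
three loops.

They are derived to all orders in section 2. The derivation rests on mass
factorization and on leading-logarithmic high-energy factorization in
dimensional regularization, as does that of \cite{CH}. In section 3 the
results are compared with the exact fixed-order calculations and the four-loop
terms are given. Section 4 explains the NLO cancellations of the \DISg\ scheme
and determines how far they can be extended to all orders.

\section{QCD: Leading Poles to All Orders}

For the moments $\int_0^1dx\,x^{\omega}f(x)$, the singlet evolution equations
and the singlet parts of the structure functions ($i=2,L$, $\mu=Q$) read
\begin{align}
 \frac{d}{d\ln\mu^2}\begin{pmatrix}\Sigma\\ G\end{pmatrix}
 &=\begin{pmatrix}k_q\\ k_G\end{pmatrix}
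 +\begin{pmatrix}P_{qq}&P_{qG}\\ P_{Gq}&P_{GG}\end{pmatrix}
  \begin{pmatrix}\Sigma\\ G\end{pmatrix},\label{evol}\\
 F_i^\gamma/x&=\langle e^2\rangle\,
 \big(C_{i,q}\Sigma+C_{i,G}\,G+C_{i,\gamma}\big)\,.
\end{align}
There are $n_f$ massless flavours. A pole $\omega^{-n}$ corresponds to
$\ln^{n-1}(1/x)/[(n-1)!\,x]$. The abbreviations
\begin{equation}
 a=\frac{4C_Aa_s}{\omega}\,,\qquad r=\frac{C_F}{C_A}\,,\qquad
 \rho=\frac43\,n_fa_s\,,\qquad \lambda=\frac83\,r\,\delta_s\aem
\end{equation}
will be used. Here $\rho$ is the lowest-order $P_{qG}$ and $\lambda/r$ is the
lowest-order $k_q$, both at $\omega=0$.

Call $m-n$ the {\em rank} of a term $a_s^m/\omega^n$; ranks add in products.
Each pole in $\omega$ arises from two-gluon exchange across a rapidity
interval and costs one power of $a_s$. The quark box that couples the gluons
to the current costs one more \cite{CH}. Hence $P_{GG}$, $P_{Gq}$ and $k_G$
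start at rank zero. All other kernels and coefficient functions start at rank
one, apart from the pole-free Born terms of $k_q$, $C_{i,\gamma}$ and
$C_{2,q}$. Only these leading ranks are kept below, so each quantity is a
series in $a$ times a fixed prefactor. The symbol $[f]_+$ denotes the terms of
$f$ with positive powers of $a$ at fixed $\rho$ and $\lambda$, i.e.\ its poles
in $\omega$.

The hadronic results at this accuracy are \cite{CH}
\begin{equation}
 P_{GG}=\gamma_s\,,\quad P_{Gq}=r\gamma_s\,,\quad
 [P_{qq}]_+=r[P_{qG}]_+\,,\quad [C_{i,q}]_+=r[C_{i,G}]_+\,.
 \label{had}
\end{equation}
The BFKL anomalous dimension
$\gamma_s=a+2\zeta_3a^4+2\zeta_5a^6+\ldots$ is the solution of
$a\,[2\psi(1)-\psi(\gamma_s)-\psi(1-\gamma_s)]=1$. The functions $P_{qG}(a)$
and $C_{i,G}(a)$ are known to all orders \cite{CH,BFS}.

Define
\begin{equation}
 t(a)=\int_0^a\frac{db}{b}\,\gamma_s(b)\,,\qquad
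 w(a)=\frac{3-e^{-t(a)}}{2a}\,.
 \label{w}
\end{equation}
The main result is that in the \MSb\ scheme, to all orders in $\alpha_S$,
\begin{align}
 k_G&=\lambda\,[\gamma_s\,w]_+=\lambda\,(\gamma_s\,w-1)\,,\label{kG}\\
 [k_q]_+&=\lambda\,[P_{qG}\,w]_+\,,\label{kq}\\
 [C_{L,\gamma}]_+&=\lambda\,[C_{L,G}\,w]_+\,,\label{CL}\\
 [C_{2,\gamma}]_+&=\lambda\Big[C_{2,G}\,w
   +\frac{1}{2a^2}\int_0^a db\,P_{qG}(b)\,e^{-t(b)}\Big]_+\,.\label{C2}
\end{align}
The derivation has three steps. The unfactorized structure functions of the
photon are first expressed through those of the gluon. Mass factorization then
gives a condition which fixes $k_G$, and finally one which fixes $k_q$.

\head{The photon as a BFKL source}

Work in $4+2\ep$ dimensions with \MSb\ couplings. The unintegrated gluon
density of an on-shell gluon is
$\delta^{(2+2\ep)}({\bf k})+e^{\ep\psi(1)}(\pi{\bf k}^2)^{-1-\ep}{\cal F}_G$,
where, by \cite{CH} and eqs.~(2.2)--(2.6) of \cite{CC},
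\begin{gather}
 {\cal F}_G=\sum_{n\ge1}c_n\,a^n\Big(\frac{{\bf k}^2}{\mu^2}\Big)^{n\ep},
 \qquad c_1=1\,,\qquad c_{n+1}=c_n\,\chi_\ep(n\ep)\,,\label{FG}\\
 \chi_\ep(\gamma)=\frac{e^{\ep\psi(1)}\Gamma(1+\ep)}{\ep}
 \bigg[\frac{\Gamma(\gamma)\Gamma(1-\gamma)}
            {\Gamma(\gamma+\ep)\Gamma(1-\gamma+\ep)}
      -\frac{\Gamma(1+\ep)\Gamma(1-\ep)}{\Gamma(1+2\ep)}\bigg]\,.
\end{gather}
That is, one BFKL iteration multiplies the power $({\bf k}^2)^\gamma$ by
$a\chi_\ep(\gamma)({\bf k}^2/\mu^2)^\ep$. For a quark target there is no
$\delta$-term, and ${\cal F}_q=r{\cal F}_G$. At $\gamma=\ep$ the first term in
the bracket is twice the second, so
\begin{equation}
 c_2=\frac{e^{\ep\psi(1)}\,\Gamma^2(1+\ep)\,\Gamma(1-\ep)}
          {\ep\,\Gamma(1+2\ep)}=\frac1\ep+{\cal O}(\ep)\,.
 \label{c2}
\end{equation}

For a photon target the source is the classical impact factor \cite{CW}, which
is needed here with its full dependence on $\ep$. Consider quark pairs with
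momentum fractions $z$, $1-z$ and relative transverse momentum ${\bf l}$.
Their number, averaged over the $2+2\ep$ photon polarizations, is
\begin{equation}
 2\aem\delta_s\,p(z)\,dz\,\frac{[d{\bf l}]}{{\bf l}^2}\,,\quad
 p(z)=1-\frac{2z(1-z)}{1+\ep}\,,\quad
 [d{\bf l}]=\frac{e^{\ep\psi(1)}\,d^{2+2\ep}{\bf l}}{\pi^{1+\ep}\mu^{2\ep}}\,.
\end{equation}
The underlying wave function is linear in ${\bf l}/{\bf l}^2$. A
colour-singlet pair of transverse size ${\bf b}$ radiates the single-quark
spectrum $ra({\bf k}^2/\mu^2)^\ep$ times $|1-e^{i{\bf k\cdot b}}|^2$. In
momentum space this factor replaces $1/{\bf l}^2$ by
\[
 \Big(\frac{\bf l}{{\bf l}^2}-\frac{\bf l-k}{({\bf l-k})^2}\Big)^2
 =\frac{{\bf k}^2}{{\bf l}^2({\bf l-k})^2}\,.
\]
The two remaining integrals are elementary:
\begin{gather}
 \int[d{\bf l}]\,\frac{{\bf k}^2}{{\bf l}^2({\bf l-k})^2}
 =e^{\ep\psi(1)}\,\frac{\Gamma^2(\ep)\Gamma(1-\ep)}{\Gamma(2\ep)}
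  \Big(\frac{{\bf k}^2}{\mu^2}\Big)^\ep
 =2c_2\Big(\frac{{\bf k}^2}{\mu^2}\Big)^\ep,\\
 \int_0^1dz\,p(z)=\frac23\,A\,,\qquad A=\frac32-\frac{1}{2(1+\ep)}\,.
\end{gather}
The first term of the photon's gluon density is therefore
\begin{equation}
 {\cal F}_\gamma^{(1)}=\lambda A\,c_2\,a\,({\bf k}^2/\mu^2)^{2\ep}\,.
 \label{source}
\end{equation}
This is the {\em second} term of (\ref{FG}), multiplied by $\lambda A/a$. The
subsequent BFKL iterations do not depend on the target. Hence
${\cal F}_\gamma$ is $\lambda A/a$ times the sum of all terms of (\ref{FG})
with $n\ge2$.

The leading poles of the unfactorized structure functions $T_{i,j}$ of a
target $j$ are obtained by integrating its gluon density with a
target-independent off-shell quark box \cite{CH}. In $T_{i,G}$ the
$\delta$-term gives the order $a^0$ and the $n$-th term of (\ref{FG}) gives
the order $a^n$. Consequently, for all $\ep$,
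\begin{equation}
 [T_{i,\gamma}]_+=\lambda A\,[T_{i,G}/a]_+\,.
 \label{key}
\end{equation}
The explicit form of the box will not be needed.

\head{The photon-gluon kernel}

Mass factorization states that
$T_{i,j}=\sum_{l=q,G}C_{i,l}\Gamma_{lj}+\delta_{j\gamma}C_{i,\gamma}$, with
coefficient functions that are regular at $\ep=0$. The pure-pole transition
functions $\Gamma_{lj}$ obey (\ref{evol}), without the inhomogeneous term if
$j$ is a parton, and the couplings run as in $4+2\ep$ dimensions. The last
relation in (\ref{had}) holds also for $\ep\ne0$. It follows from
${\cal F}_q=r{\cal F}_G$ together with $\Gamma_{Gq}=r(\Gamma_{GG}-1)$ and
$[\Gamma_{qq}]_+=r[\Gamma_{qG}]_+$.

The four-dimensional $\beta$-function raises the rank by one and annihilates
the Born terms, so it does not contribute. Thus $d/d\ln\mu^2$ acts as
$\ep(m+\theta)$, where $\theta=a\,\partial/\partial a$ and $m$ is the number
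of couplings in the prefactor. For a gluon target one has
\begin{equation}
 \Gamma_{GG}=e^{t/\ep}\,,\quad
 \ep(1+\theta)\Gamma_{qG}=P_{qG}\Gamma_{GG}\,,\quad
 T_{i,G}=\delta_{i2}\Gamma_{qG}+C_{i,G}\Gamma_{GG}\,.
 \label{glu}
\end{equation}
For a photon target the rank-zero part of $r\Gamma_{q\gamma}$ is
$\lambda/\ep$. Put
\[
 \lambda y=\Gamma_{G\gamma}+\lambda/\ep\,,\qquad \kappa=1+k_G/\lambda\,,
\]
so that $y=1/\ep+{\cal O}(a)$. With (\ref{had}) one finds
\begin{align}
 \ep(1+\theta)\,y&=\gamma_s\,y+\kappa\,,\label{y}\\
 \ep(2+\theta)[\Gamma_{q\gamma}]_+&=\lambda\,[P_{qG}\,y]_++[k_q]_+\,,
 \label{Gq}\\
 [T_{i,\gamma}]_+&=\delta_{i2}[\Gamma_{q\gamma}]_+
   +\lambda\,[C_{i,G}\,y]_++[C_{i,\gamma}]_+\,.\label{Tg}
\end{align}
Now introduce
\[
 u=A\,\Gamma_{GG}-a\,y=\sum_{n\ge0}u_na^n\,,\qquad
 U=\lambda A\,[\Gamma_{qG}/a]_+-[\Gamma_{q\gamma}]_+\,.
\]
Inserting (\ref{glu}) and (\ref{Tg}) into (\ref{key}) gives
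\begin{equation}
 [C_{i,\gamma}]_+=\lambda\,[C_{i,G}\,u/a]_++\delta_{i2}\,U\,,
 \label{Cu}
\end{equation}
and (\ref{glu}) and (\ref{y}) imply
\begin{equation}
 \ep\,\theta u=\gamma_s\,u-a\kappa\,,\qquad u_0=A\,.
 \label{ueq}
\end{equation}

The coefficients $u_0$ and $u_1=(A-1)/\ep$ are regular at $\ep=0$. Take $i=L$
in (\ref{Cu}). The left-hand side is regular, and $C_{L,G}=\rho\ne0$ at
$a=\ep=0$. By induction on $n$, every $u_n$ is regular.

This property determines $\kappa$. Write $\gamma_s=\sum_j\gamma_ja^j$ and
$\kappa=\sum_j\kappa_ja^j$. At order $a^n$, eq.~(\ref{ueq}) reads
\[
 n\ep\,u_n=\sum_{j=1}^n\gamma_j\,u_{n-j}-\kappa_{n-1}\,.
\]
Setting $\ep=0$ fixes the $\ep$-independent number $\kappa_{n-1}$, and the
same equation then fixes $u_n$. So (\ref{ueq}) has at most one solution
$(u,\kappa)$ with regular $u$. Since $\theta t=\gamma_s$, direct substitution
shows that
\begin{equation}
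 u=\frac32-\frac{e^{-t}}{2(1+\ep)}\,,\qquad
 a\kappa=\gamma_s\,\frac{3-e^{-t}}{2}
 \label{sol}
\end{equation}
is such a solution. This establishes (\ref{kG}). As $u=aw$ at $\ep=0$,
eq.~(\ref{Cu}) also gives (\ref{CL}).

\head{The photon-quark kernel}

Since $u$ is regular, eq.~(\ref{Cu}) with $i=2$ shows that $U$ is regular too.
From (\ref{glu}), (\ref{Gq}) and $(2+\theta)(f/a)=a^{-1}(1+\theta)f$ one
obtains
\begin{equation}
 \ep(2+\theta)\,U=\lambda\,[P_{qG}\,u/a]_+-[k_q]_+\,.
\end{equation}
At order $\ep^0$ this is (\ref{kq}). At order $\ep^1$, using (\ref{sol}), it
becomes
\[
 (2+\theta)\,U\big|_{\ep=0}=\lambda\,[P_{qG}\,e^{-t}/(2a)]_+\,.
\]
The unique power-series solution is the integral term in (\ref{C2}). Inserting
it into (\ref{Cu}) completes the derivation.

At rank zero the combination $G+r\Sigma$ thus evolves with the source
$\lambda\gamma_sw$ instead of the Born source $\lambda$. The new terms are
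therefore part of the leading-logarithmic inhomogeneous equation.

\section{Photonic Kernels at Fixed Order}

The first coefficients of the hadronic functions are \cite{CH}
\begin{align*}
 P_{qG}/\rho&=1+\tfrac53a+\tfrac{14}{9}a^2
   +\big(\tfrac{82}{81}+2\zeta_3\big)a^3
   +\big(\tfrac{122}{243}+\tfrac{25}{6}\zeta_3\big)a^4+\ldots\,,\\
 C_{L,G}/\rho&=1-\tfrac13a+\big(\tfrac{34}{9}-\zeta_2\big)a^2
   -\big(\tfrac{40}{27}-\tfrac13\zeta_2-\tfrac83\zeta_3\big)a^3+\ldots\,,\\
 C_{2,G}/\rho&=\tfrac12+\big(\tfrac{43}{18}-\zeta_2\big)a
   +\big(\tfrac{617}{81}-\tfrac{13}{6}\zeta_2+\tfrac23\zeta_3\big)a^2\\
  &\quad+\big(\tfrac{3706}{243}-\tfrac{71}{18}\zeta_2
   +\tfrac{89}{18}\zeta_3-6\zeta_4\big)a^3+\ldots\,.
\end{align*}
From $t=a+\frac12\zeta_3a^4+{\cal O}(a^6)$ one has
\begin{equation}
 w=\tfrac1a+\tfrac12-\tfrac14a+\tfrac1{12}a^2
   +\big(\tfrac14\zeta_3-\tfrac1{48}\big)a^3+\ldots\,,
 \label{wexp}
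\end{equation}
and (\ref{kG})--(\ref{C2}) become
\begin{align}
 \frac{k_G}{\lambda}&=\tfrac12a-\tfrac14a^2
   +\big(\tfrac1{12}+2\zeta_3\big)a^3
   +\big(\tfrac54\zeta_3-\tfrac1{48}\big)a^4+\ldots\,,\label{kGexp}\\
 \frac{[k_q]_+}{\lambda\rho}&=\tfrac{77}{36}a
   +\big(\tfrac{118}{81}+2\zeta_3\big)a^2
   +\big(\tfrac{2867}{3888}+\tfrac{65}{12}\zeta_3\big)a^3+\ldots\,,
   \label{kqexp}\\
 \frac{[C_{L,\gamma}]_+}{\lambda\rho}&=\big(\tfrac{121}{36}-\zeta_2\big)a
   +\big(\tfrac{31}{54}-\tfrac16\zeta_2+\tfrac83\zeta_3\big)a^2+\ldots\,,
   \label{CLexp}\\
 \frac{[C_{2,\gamma}]_+}{\lambda\rho}&=
   \big(\tfrac{5671}{648}-\tfrac83\zeta_2+\tfrac23\zeta_3\big)a\nonumber\\
  &\quad+\big(\tfrac{18001}{972}-\tfrac{43}{9}\zeta_2
   +\tfrac{199}{36}\zeta_3-6\zeta_4\big)a^2+\ldots\,.
\end{align}
No photonic result beyond the Born level has entered the derivation, so the
following comparisons are independent checks.

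\head{Splitting functions at two and three loops}

For $x\to0$, eqs.~(\ref{kGexp}) and (\ref{kqexp}) give
\begin{equation}
 \frac{k_G^{(1)}}{\delta_s}\simeq\frac{16}{3}\,\frac{C_F}{x}\,,\qquad
 \frac{k_G^{(2)}}{\delta_s}\simeq\frac{32}{3}\,C_FC_A\,\frac{\ln x}{x}\,,
 \qquad
 \frac{k_q^{(2)}}{\delta_s}\simeq\frac{2464}{81}\,\frac{C_Fn_f}{x}\,.
\end{equation}
The first expression is the known NLO pole \cite{GRV}. With $C_F=4/3$ and
$C_A=3$, the other two are the terms $(128/3)\,x^{-1}\ln x$ and
$(4/3)\,n_f\,(2464/81)\,x^{-1}$ in eqs.~(7) and (8) of \cite{VMV}.

\head{The three-loop coefficient function for $F_L$}

Eq.~(\ref{CLexp}) gives
\[
 xC_{L,\gamma}^{(2)}\to\tfrac{128}{9}\big(\tfrac{121}{36}-\zeta_2\big)\,
 \delta_sC_Fn_f=24.41\,\delta_sC_Fn_f\,.
\]
This can be compared with the hadronic calculation \cite{VVM}. Write the
$n_f^2/x$ coefficient of the three-loop $C_{L,G}$ as $XC_F+YC_A$. Its value is
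$88.5037$. It is also noted in \cite{VVM} that the corresponding pure-singlet
quark coefficient, $40.2390$, equals $(X/2+Y)\,C_F$. Hence $X=12.204$.
Replacing the external gluons by photons means $C_A\to0$ at this order, and
$n_f/2\to\delta_s$ for the quark loop to which they attach. The result is
$2X=24.41$, in agreement with the above.

\head{Four loops}

The leading N$^3$LO terms of the kernels are predicted to be
\begin{align}
 k_G^{(3)}&\simeq\delta_s\,C_FC_A^2
   \Big(\frac{64}{9}+\frac{512}{3}\,\zeta_3\Big)\frac{\ln^2x}{x}\,,\\
 k_q^{(3)}&\simeq\delta_s\,n_fC_FC_A
   \Big(\frac{60416}{729}+\frac{1024}{9}\,\zeta_3\Big)\frac{\ln(1/x)}{x}\,.
\end{align}
The small-$x$ limit of $k_G$ is thus negative at three loops and positive
again at four.

\section{\DISg\ and the small-$x$ limit}

A photon-specific change of scheme shifts $(\Sigma,G)$ by perturbative
functions $Z=(Z_q,Z_G)$ of order $\aem$. It leaves all hadronic quantities
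unchanged and gives
\begin{equation}
 k\to k-PZ+\frac{dZ}{d\ln\mu^2}\,,\qquad
 C_{i,\gamma}\to C_{i,\gamma}-C_{i,q}Z_q-C_{i,G}Z_G\,.
 \label{trf}
\end{equation}
Call $Z$ {\em admissible} if it is no more singular than the kernels: $Z_G$
starts at rank zero, and $Z_q$ is a pole-free Born term plus terms of rank at
least one. The rank-zero part of $Z_G+rZ_q$ is then $\lambda s(a)$ for some
power series $s$. The derivative in (\ref{trf}) is subleading, so by
(\ref{had}) the new kernels are
\begin{equation}
 k_G=\lambda\,[\gamma_s\,(w-s)]_+\,,\qquad
 [k_q]_+=\lambda\,[P_{qG}\,(w-s)]_+\,.
 \label{gen}
\end{equation}
This covers all admissible schemes.

\head{The \DISg\ scheme}

Here $Z_G=0$ and $Z_q=C_{2,\gamma}/C_{2,q}$. The two functions in (\ref{born})
have the integrals $8\delta_s/3$ and $4\delta_s/3$, so $s=1/2$ and
\begin{align}
 \frac{k_G}{\lambda}&=-\tfrac14a^2+\big(\tfrac1{12}+2\zeta_3\big)a^3
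   +\big(\tfrac14\zeta_3-\tfrac1{48}\big)a^4+\ldots\,,\\
 \frac{[k_q]_+}{\lambda\rho}&=\tfrac{47}{36}a
   +\big(\tfrac{55}{81}+2\zeta_3\big)a^2+\ldots\,.
\end{align}
The NLO pole cancels because $s$ equals the constant term of $w$, which is
$dA/d\ep$ at $\ep=0$. This equality has a simple origin. The exchanged gluon
couples to the light-cone component of the quark current that projects out
$F_2$, and the mass of the pair is integrated over. The source (\ref{source})
is therefore proportional to the integral of the Born-level $F_2^\gamma/x$.
Indeed $Ac_2=1/\ep+1/2+{\cal O}(\ep)$ reproduces the ratio of the two
integrals just quoted.

The higher terms of $w$ have no counterpart in $s$. Since
$\gamma_s=a+{\cal O}(a^4)$, the leading three- and four-loop terms of $k_G$
are exactly those of the \MSb\ scheme.

The resummed growth survives as well. The rightmost singularity of $\gamma_s$
in $\omega$ is a square-root branch point at $a_0=1/(4\ln2)$, where $t$ has
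only a $(a_0-a)^{3/2}$ singularity. For the leading-logarithmic functions this
gives
\[
 k_G(x)/P_{GG}(x)\to\lambda\,[w(a_0)-s]\qquad\mbox{as}\quad x\to0\,,
\]
with $s=0$ in \MSb\ and $s=1/2$ in \DISg. As $t(a_0)>0$, one has
$w(a_0)>1/a_0$. The \DISg\ scheme thus lowers this limit by a fraction smaller
than $a_0/2\approx18\%$.

\head{An all-order extension}

Scheme changes that absorb small-$x$ poles are familiar from the hadronic case
\cite{schemes}. Here (\ref{gen}) shows that $k_G$ vanishes at rank zero if and
only if $s=w-1/\gamma_s$. Define numbers $z_n$ by
\[
 \sum_{n\ge1}z_na^n=w-\frac1{\gamma_s}-\frac12
 =-\tfrac14a+\big(\tfrac1{12}+2\zeta_3\big)a^2
  +\big(\tfrac14\zeta_3-\tfrac1{48}\big)a^3+\ldots\,.
\]
Choose a positive integer $p$, and set
\begin{gather}
 Z_G(x)=\lambda\,\frac{(1-x)^p}{x}\sum_{n\ge1}z_n\,(4C_Aa_s)^n\,
        \frac{\ln^{n-1}(1/x)}{(n-1)!}\,,\\
 Z_q=\frac{C_{2,\gamma}-C_{2,G}Z_G}{C_{2,q}}\,,
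\end{gather}
the second equation being understood for moments. The non-singlet densities
are treated as in \DISg. The factor $(1-x)^p$ does not affect the poles at
$\omega=0$, and it suppresses the difference from \DISg\ at large $x$.

By (\ref{trf}), $C_{2,\gamma}$ vanishes exactly in this scheme. By
(\ref{gen}), all terms $\aem a_s^n\,x^{-1}\ln^{n-1}x$ are absent from $k_G$.
Since $Z_G$ starts at order $\aem a_s$, the scheme coincides with \DISg\ at
NLO. At NNLO the \DISg\ kernels $k_G^{(2)}$ and $k_q^{(2)}$ change by
$-(P_{GG}^{(0)}+\beta_0)\otimes Z_G^{(1)}$ and
$-P_{qG}^{(0)}\otimes Z_G^{(1)}$, respectively. Here
$Z_G^{(1)}=-\frac83C_F\delta_s(1-x)^p/x$ and $\beta_0=11-\frac23n_f$.

\head{The quark kernel}

No admissible scheme removes the leading poles of both kernels. To see this,
write $w-s=1/a+w_0+w_1a+\ldots$ in (\ref{gen}). Then
\begin{equation}
 \frac{k_G}{\lambda}=w_0\,a+w_1\,a^2+\ldots\,,\qquad
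 \frac{[k_q]_+}{\lambda\rho}=\Big(\frac{14}{9}+\frac53\,w_0+w_1\Big)a+\ldots\,,
\end{equation}
and the three coefficients displayed cannot vanish together. In the extended
scheme the remaining poles are $[k_q]_+=\lambda\,[P_{qG}/\gamma_s]_+$.

They can be removed if the hadronic factorization is changed too. Let
\[
 \Sigma\to\Sigma+K\,(G+r\Sigma)\,,\qquad K=-[P_{qG}/\gamma_s]_+\,.
\]
This leaves $k_G$ and $C_{2,\gamma}$ unchanged. It adds
$K(k_G+rk_q)$ to $k_q$, which equals $\lambda K$ at rank one and cancels the
poles. The price is that the hadronic kernels and coefficient functions differ
from the \MSb\ ones from NNLO on.

\head{Non-singlet double logarithms}

The cancellation of $\ln^2x$ in $k_q^{(1)}$ concerns the point $N=\omega+1=0$,
and it can be analysed in the same way. For even moments the leading double
logarithms come from the quark ladder \cite{KL}. The photon and quark ladders
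differ only by the constant factor of the first rung,
$\eta=\aem k_{\rm ns}^{(0)}/(a_sP_{\rm ns}^{(0)})$ at $x\to0$, which is
independent of $\mu$ at this accuracy. Hence the unfactorized structure
functions satisfy
\[
 T_\gamma=\eta\,(T_q-1)=C_q\,\eta\,(\Gamma_{\rm ns}-1)+\eta\,(C_q-1)\,.
\]
The right-hand side is already in factorized form. It gives
$k_{\rm ns}=\eta P_{\rm ns}$ and $C_\gamma=\eta(C_q-1)$ in the \MSb\ scheme,
and by (\ref{trf}) $k_{\rm ns}=\eta P_{\rm ns}/C_q$ in \DISg.

The hadronic functions are $P_{\rm ns}=N(1-S)/2$ and $C_q=S^{-1/2}$, where
$S=\sqrt{1-4\xi}$ and $\xi=2C_Fa_s/N^2$ \cite{KL,DKMV}. Therefore
\begin{equation}
 \frac{k_{\rm ns}}{\aem k_{\rm ns}^{(0)}}=
 \begin{cases}
  2/(1+S)=1+\xi+2\xi^2+\ldots & \mbox{\MSb}\,,\\[1mm]
  2\sqrt S/(1+S)=1-\frac12\xi^2-2\xi^3+\ldots & \mbox{\DISg}\,.
 \end{cases}
\end{equation}
The \MSb\ series is not new, since it amounts to the $C_F^n$ terms of $P_{qG}$
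in \cite{DKMV}. Its $\xi^2$ term gives the coefficient $64/27$ of $\ln^4x$ in
eq.~(6) of \cite{VMV}. In the \DISg\ series the term linear in $\xi$ is
absent, but a leading double logarithm returns at NNLO, with $-1/4$ times the
\MSb\ coefficient. Thus both small-$x$ cancellations noted in \cite{Vogt} fail
at the next order.

\medskip
All results above concern the leading logarithms, and the subleading ones are
not small. For four flavours, the $1/x$ term of $k_G^{(2)}$ in \cite{VMV}
exceeds the $x^{-1}\ln x$ term down to $x\approx4\cdot10^{-3}$. No claim is
therefore made about the numerical stability of $F_2^\gamma$ at accessible
$x$. The formulae (\ref{kG})--(\ref{C2}) provide exact constraints on a future
four-loop calculation, and they supply the photon-specific input for combining
the hadronic small-$x$ resummation with the evolution of the photon's parton
densities.

\end{document}
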